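\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ZZ}{\mathcal{Z}}

\begin{document}

\title{\bf A short proof of the law of large numbers for branching symmetric Hunt processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the $L\log L$ criterion and of the weak and strong laws of large numbers of Chen, Ren and Yang \cite{CRY} for branching symmetric Hunt processes with measure-valued branching rates. All three follow from one lower bound, obtained by discarding the offspring of large fissions and estimating a second moment. No change of measure is used. The proof also shows that the trace and ultracontractivity conditions of \cite{CRY} can be dropped: a spectral gap and the $L\log L$ condition suffice.
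\end{abstract}

\section{Introduction}

\subsection{Motivation}

A law of large numbers for a supercritical branching Markov process says that the population, divided by its mean growth, converges to a random multiple of a fixed measure. Early results of this kind are due to Watanabe \cite{Wat} and to Asmussen and Hering \cite{AH}. The latter work under an $L\log L$ condition and require uniform convergence of the normalized mean semigroup. Chen and Shiozawa \cite{CS} treated symmetric Hunt processes with a spectral gap, a Kato class branching rate and bounded second moments. Engl\"ander, Harris and Kyprianou \cite{EHK} treated diffusions by the spine method.

Chen, Ren and Yang \cite{CRY} allowed the branching rate to be a general smooth measure and replaced second moments by an $L\log L$ condition. Their proof constructs a Girsanov transform of the motion and a spine. The spine is used once to show that the additive martingale is uniformly integrable, and again to bound an $L\log L$ moment of the population at a fixed time. A truncation, together with asymptotic intrinsic ultracontractivity, then gives the strong law along lattice times. A further argument, partly taken from \cite{CS}, leads to continuous time.

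Other approaches have appeared since. Bansaye, Berah and Cloez \cite{BBC} combine families of martingales with the truncation of \cite{AH}. They assume convergence of the mean semigroup in a weighted total variation norm, and an $L\log L$ bound on the population at fixed times. For countably many types, Andr\'e and Duchamps \cite{AD} use the spine, and obtain almost sure convergence under an additional variance or entropy type condition. Dean, Engl\"ander and Horton \cite{DEH} start from the asymptotics of higher moments, which may be infinite here.

In this paper we prove the theorems of \cite{CRY} directly. Only a lower bound is needed, because the additive martingale turns a lower bound into an upper bound. For a lower bound we are free to throw particles away. To estimate the population at time $t$, we discard the offspring of all large fissions in $(t/2,t]$. What remains has exponentially small conditional variance, and the conditional mean of what is lost is bounded by a supermartingale that tends to zero. Both errors are controlled by one sum over fissions, whose mean is bounded in terms of the $L\log L$ integral. The same estimate gives uniform integrability, and it covers continuous time without a separate lattice theorem.

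Several of the ingredients are known. Truncation at an exponentially growing level goes back at least to \cite{AH}. So does the passage to continuous time through a lower bound and the martingale, which is also used in \cite{CS,CRY}. The truncation closest to ours is that of Wang \cite{Wang}, who removes the subtrees born at large fissions of a spine, for bounded branching rates and under intrinsic ultracontractivity. Louidor and Saglietti \cite{LS} use truncated second moments to prove a strong law for branching Brownian motion with absorption. Counting a particle by a functional of its own life is the method of random characteristics (see \cite{Ner}), and sorting pairs by their last common ancestor is the usual many-to-two computation (see \cite{HR}). Our contribution is to combine these into the single estimate of Lemma \ref{L:key}.

\subsection{Branching symmetric Hunt processes and assumptions}

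The model and the two assumptions are those of \cite{CRY}. Let $E$ be a locally compact separable metric space, $E_\partial=E\cup\{\partial\}$ its one-point compactification, and $m$ a Radon measure on $E$ with full support. Functions on $E$ are set equal to $0$ at $\partial$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of $L^2(E,m)$. The model has three components.

\begin{itemize}
\item {\it Motion.} $(X,\Pi_x)$ is an irreducible $m$-symmetric Hunt process on $E$ that has a transition density. Its semigroup is $P_t$ and its Dirichlet form is $(\mathcal E,\FF)$.
\item {\it Branching rate.} $\mu$ is a smooth Radon measure on $E$. Its positive continuous additive functional $A^\mu$ is understood to be defined under every $\Pi_x$.
\item {\it Offspring law.} For $y\in E$, $\{p_k(y):k\ge1\}$ is a probability distribution with mean $Q(y)$. We assume that $Q$ is bounded and $p_1\not\equiv1$.
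\end{itemize}

Under $\PP_x$, one particle starts at $x$ and moves like $X$. Given its path, it has not split by time $t$ with probability $\exp(-A^\mu_t)$. If it reaches $\partial$ before splitting, it disappears. If it splits at $y\in E$, it is replaced by $k$ children at $y$ with probability $p_k(y)$, and these evolve independently by the same rules.

A particle $u$ is alive during an interval $[b_u,\zeta_u)$ and has position $X_u(t)$. If $u$ splits, then $y_u:=X_u(\zeta_u-)$ is the place of the fission and $k_u$ is the number of children. Let $\ZZ_t$ be the set of particles alive at time $t$, let $\FF_t$ be the history of the family tree up to time $t$, and put
$$\XX_t(f):=\sum_{u\in\ZZ_t}f(X_u(t)).$$
We do not assume that $\ZZ_t$ is finite. All $\sigma$-fields are completed, and functions on $E$ defined by expectations are regarded as universally measurable.

The Feynman--Kac semigroup
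$$P^{(Q-1)\mu}_tf(x):=\Pi_x\big[\exp\big(A^{(Q-1)\mu}_t\big)f(X_t)\big]$$
corresponds to the quadratic form
$$\mathcal E^{(Q-1)\mu}(f,f):=\mathcal E(f,f)-\int_Ef^2(Q-1)\,d\mu,\qquad f\in\FF^\mu:=\FF\cap L^2(E,\mu).$$
Let $\lambda_1$ be the infimum of this form over $f\in\FF^\mu$ with $\|f\|_2=1$.

\medskip
\noindent\textbf{Assumption 1.} For each $t>0$, $P^{(Q-1)\mu}_t$ has a symmetric kernel $p^{(Q-1)\mu}(t,x,y)$ with respect to $m$ that is continuous in $(x,y)$. Moreover $-\infty<\lambda_1<0$, and the infimum is attained at a positive continuous function $h\in\FF^\mu$ with $\|h\|_2=1$.

\medskip
\noindent\textbf{Assumption 2.} The infimum $\lambda_2$ of the form over $f\in\FF^\mu$ with $\|f\|_2=1$ and $\langle f,h\rangle=0$ satisfies $\lambda_h:=\lambda_2-\lambda_1>0$.

\subsection{Main results}

The process $M_t:=e^{\lambda_1t}\XX_t(h)$ is a non-negative martingale. Denote its limit by $M_\infty$. Our only moment hypothesis is
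\begin{equation}\label{llogl}
\int_E\sum_{k\ge1}kp_k(y)h(y)^2\log^+(kh(y))\,\mu(dy)<\infty .
\end{equation}

\begin{theorem}\label{T:1}
Under Assumptions 1--2 and \eqref{llogl}, $M_t\to M_\infty$ in $L^1(\PP_x)$ for every $x\in E$. In particular, $\PP_x(M_\infty>0)>0$.
\end{theorem}

\begin{theorem}[Weak law of large numbers]\label{T:2}
Under Assumptions 1--2 and \eqref{llogl}, for every $x\in E$ and $f\in L^2(E,m)$,
$$\lim_{t\to\infty}e^{\lambda_1t}\XX_t(f)=M_\infty\langle f,h\rangle\quad\mbox{in }L^1(\PP_x).$$
\end{theorem}

\begin{theorem}[Strong law of large numbers]\label{T:3}
Under Assumptions 1--2 and \eqref{llogl}, there is an event $\Omega_0$, with $\PP_x(\Omega_0)=1$ for every $x\in E$, on which
$$\lim_{t\to\infty}e^{\lambda_1t}\XX_t(f)=M_\infty\langle f,h\rangle$$
simultaneously for all Borel functions $f$ such that $f/h$ is bounded and $f$ is continuous at $m$-almost every point.
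\end{theorem}

Theorem \ref{T:2} gives $e^{\lambda_1t}\EE_x[\XX_t(f)]\to h(x)\langle f,h\rangle$, and hence the following.

\begin{corollary}
Under the same hypotheses, if $\langle f,h\rangle\ne0$ then $\XX_t(f)/\EE_x[\XX_t(f)]\to M_\infty/h(x)$. The convergence holds in $L^1(\PP_x)$ for $f$ as in Theorem \ref{T:2}, and on $\Omega_0$ for $f$ as in Theorem \ref{T:3}.
\end{corollary}

\begin{remark}\rm
These statements contain the three theorems of \cite{CRY}. There, $\int_Eh^2\log^+h\,dm<\infty$ is assumed in addition to \eqref{llogl}. The weak law is proved there for $0\le f\le ch$, under the further condition
\begin{equation}\label{trace}
\int_Ep^{(Q-1)\mu}(t,y,y)\,m(dy)<\infty\quad\mbox{for some }t>0.
\end{equation}
The strong law is proved there for bounded, compactly supported, $m$-a.e.\ continuous $f$, under the further condition
\begin{equation}\label{aiu}
\sup_{y\in E}\,p^{(Q-1)\mu}(t,y,y)/h(y)^2<\infty\quad\mbox{for some }t>0.
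\end{equation}
For such $f$ the ratio $f/h$ is bounded, since $h$ is positive and continuous.
\end{remark}

\subsection{Examples}

In both examples the offspring law does not depend on the position, has mean $Q>1$, and satisfies $\sum_kp_k\,k\log k<\infty$.

\medskip
\noindent\textbf{Example 1. [SLLN for branching OU processes with a quadratic rate]}
Let $X$ have generator $\frac12\Delta-cx\cdot\nabla$ on $\mathbb R^d$, with $c>0$ and Gaussian invariant law $m$. Let $\mu(dx)=(a+b|x|^2)m(dx)$, where $a,b>0$ and $c^2>2(Q-1)b$. Put $\alpha:=(c^2-2(Q-1)b)^{1/2}$. Then $h$ is a multiple of $e^{(c-\alpha)|x|^2/2}$, and the $h$-transformed semigroup has generator $\frac12\Delta-\alpha x\cdot\nabla$. So Assumptions 1--2 and \eqref{llogl} hold, and Theorem \ref{T:3} applies, although \eqref{aiu} fails by Mehler's formula. For binary branching, this example is treated in \cite{EHK}.

\medskip
\noindent\textbf{Example 2. [LLN with a non-compact mean semigroup]}
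Let $X$ have generator $\frac12(f''-V'f')$ on $\mathbb R$, where $V(x)=(1+x^2)^{1/2}$. Let $m$ be the probability measure proportional to $e^{-V}dx$, and let $\mu=m$. Then $h=1$ and $\lambda_1=1-Q$. The negative of the generator is unitarily equivalent to a Schr\"odinger operator whose potential tends to $1/8$ at infinity, so its essential spectrum is $[1/8,\infty)$. Thus there is a spectral gap and our theorems apply, while \eqref{trace} and \eqref{aiu} both fail.

\medskip
Section 2 collects the first moment facts that we need. Section 3 contains the main estimate. Theorem \ref{T:1} is proved in Section 4 and Theorem \ref{T:3} in Section 5. Theorem \ref{T:2} is deduced from them in Section 6. Assumptions 1--2 and \eqref{llogl} are in force from now on.

\section{Preliminary}

Put
$$\lambda:=-\lambda_1>0,\qquad T_t:=e^{-\lambda t}P^{(Q-1)\mu}_t,\qquad W_t(f):=e^{-\lambda t}\XX_t(f),$$
so that $M_t=W_t(h)$. The many-to-one formula $\EE_x[\XX_t(f)]=P^{(Q-1)\mu}_tf(x)$ (see \cite[Lemma 3.3]{Shi}) and the branching property give
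\begin{equation}\label{mean}
\EE_x[W_t(f)\,|\,\FF_s]=W_s(T_{t-s}f),\qquad 0\le s\le t,\quad f\ge0.
\end{equation}
By the spectral theorem, $T_t$ is a self-adjoint contraction on $L^2(E,m)$ that fixes $h$, and
\begin{equation}\label{gap}
\|T_tf-\langle f,h\rangle h\|_2\le e^{-\lambda_ht}\|f\|_2 .
\end{equation}

Let $q_t$ be the continuous kernel of $T_t$. For each $x$ we have $\langle q_t(x,\cdot),q_t(y,\cdot)\rangle=q_{2t}(x,y)$ for $m$-a.e.\ $y$. Letting $y\to x$, Fatou's lemma gives $\|q_t(x,\cdot)\|_2^2\le q_{2t}(x,x)$. With $\kappa(x):=q_2(x,x)^{1/2}$, it follows that
\begin{equation}\label{L2}
\EE_x[W_t(|f|)]=T_1T_{t-1}|f|(x)\le\kappa(x)\|f\|_2,\qquad t\ge1.
\end{equation}
It also follows that $x\mapsto q_t(x,\cdot)$ is locally bounded in $L^2(E,m)$, and so weakly continuous. Hence $T_th$ is continuous, and $T_th=h$ everywhere.

Thus $M$ is a martingale. The part of $M_t$ that comes from the first $n$ generations is a right-continuous supermartingale. By Meyer's theorem \cite[VI.18]{DM}, an increasing limit of non-negative right-continuous supermartingales is a.s.\ right-continuous. So the limit $M_\infty$ exists a.s., and $\EE_x[M_\infty]\le h(x)$.

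We use the Revuz formula in the following form (\cite[Theorem 5.1.3]{FOT}, \cite[Theorem 4.1.1]{CF}): for Borel $G\ge0$ and $\delta>0$,
\begin{equation}\label{revuz}
\int_Eh(y)\,\Pi_y\Big[\int_0^\delta G(X_r)\,dA^\mu_r\Big]m(dy)
=\int_0^\delta\!\!\int_EG\,P_rh\,d\mu\,dr\le\delta e^{\lambda\delta}\int_EGh\,d\mu .
\end{equation}
The inequality holds because $Q\ge1$, so that $P_rh\le P^{(Q-1)\mu}_rh=e^{\lambda r}h$.

The next lemma lets us ignore a null set of starting points. For Borel $f$ with $0\le f\le h$, write
$$L_f:=\liminf_{t\to\infty}W_t(f)\le M_\infty .$$

\begin{lemma}\label{L:all}
Let $c\ge0$, and suppose that $\EE_y[L_f]\ge ch(y)$ for $m$-a.e.\ $y$. Then for every $x\in E$ we have $L_f\ge cM_\infty$ $\PP_x$-a.s.\ and $\EE_x[L_f]\ge ch(x)$.
\end{lemma}

\begin{proof}
Put $\ell(y):=\EE_y[L_f]$. Decompose $W_t(f)$ according to the ancestors alive at time $n\ge1$. Fatou's lemma for this sum and the branching property give
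$$\EE_x[L_f\,|\,\FF_n]\ge W_n(\ell)\ge cM_n .$$
The second inequality holds because, by \eqref{L2}, a.s.\ no particle lies in the null set $\{\ell<ch\}$ at time $n$. Letting $n\to\infty$ gives the first assertion, and taking expectations gives the second.
\end{proof}

\section{Removal of large fissions}

In this section, sums over $v$ run over the particles that split. For such a particle, put
$$z_v:=k_vh(y_v),\qquad B_v:=e^{-\lambda\zeta_v}z_v .$$
Thus $B_v$ is the contribution of the children of $v$ to $M$ at their birth. Call $v$ {\it large} if $z_v>e^{\lambda\zeta_v/2}$, and {\it small} otherwise. Define
$$\Lambda_s:=\sum_{v:\,\zeta_v>s}B_v\,\big(1\wedge z_ve^{-\lambda\zeta_v/2}\big),\qquad s\ge0.$$
The summand is $B_v$ if $v$ is large and $e^{\lambda\zeta_v/2}B_v^2$ if $v$ is small. Therefore
\begin{equation}\label{two}
\sum_{v\ \mathrm{large},\ \zeta_v>s}B_v\le\Lambda_s,\qquad
\sum_{v\ \mathrm{small},\ \zeta_v>s}B_v^2\le e^{-\lambda s/2}\Lambda_0 .
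\end{equation}
The next lemma is the only place where \eqref{llogl} is used.

\begin{lemma}\label{L:finite}
The set $E_0:=\{x\in E:\EE_x[\Lambda_0]<\infty\}$ satisfies $m(E\setminus E_0)=0$.
\end{lemma}

\begin{proof}
Let $\psi(s,z):=z\,(1\wedge ze^{-\lambda s/2})$ and $G_s(y):=\sum_kp_k(y)\psi(s,kh(y))$. For $\delta>0$, put
$$\Lambda^{(\delta)}:=\frac1\delta\int_0^\infty e^{-\lambda s}\sum_{v\in\ZZ_s:\ \zeta_v\le s+\delta}\psi(s,z_v)\,ds .$$
Every particle lives for a positive time. So, as $\delta\to0$, the contribution of a fixed $v$ tends to $e^{-\lambda\zeta_v}\psi(\zeta_v,z_v)$, which is its contribution to $\Lambda_0$. By Fatou's lemma, $\Lambda_0\le\liminf_n\Lambda^{(1/n)}$.

Given $\FF_s$, a particle located at $y$ contributes to the inner sum with mean
$$\Pi_y\Big[\int_0^\delta G_s(X_{r-})e^{-A^\mu_r}\,dA^\mu_r\Big]\le\Pi_y\Big[\int_0^\delta G_s(X_r)\,dA^\mu_r\Big]=:H_s(y).$$
Here we used that $dA^\mu$ does not charge the countably many jump times of $X$. By \eqref{mean}, the identity $\langle T_sH_s,h\rangle=\langle H_s,h\rangle$ and \eqref{revuz},
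$$\int_E\EE_x[\Lambda^{(\delta)}]h(x)\,m(dx)\le\frac1\delta\int_0^\infty\langle H_s,h\rangle\,ds\le e^{\lambda\delta}\int_0^\infty\!\!\int_EG_sh\,d\mu\,ds .$$
Since $\int_0^\infty\psi(s,z)\,ds\le\frac2\lambda z(1+\log^+z)$, Fatou's lemma gives
$$\int_E\EE_x[\Lambda_0]h(x)\,m(dx)\le\frac2\lambda\int_E\sum_{k\ge1}kp_kh^2\big(1+\log^+(kh)\big)\,d\mu .$$
The right side is finite by \eqref{llogl}, because $Q$ is bounded and $h\in L^2(E,\mu)$.
\end{proof}

For $x\in E_0$, put $R_s:=\EE_x[\Lambda_s\,|\,\FF_s]$. Since $\Lambda_0$ is integrable and $\Lambda_s\downarrow0$,
\begin{equation}\label{R}
R\mbox{ is a non-negative supermartingale with }\lim_{s\to\infty}\EE_x[R_s]=0.
\end{equation}

Now fix $\sigma>0$ and a bounded continuous function $f$ with $0\le f\le h$. We count each particle by the least value of $f$ that it sees during the next $\sigma$ units of time. For $u\in\ZZ_t$, let
$$\chi_u(t):=1_{\{\zeta_u>t+\sigma\}}\inf_{t\le r\le t+\sigma}f(X_u(r)),\qquad
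Y_t:=e^{-\lambda t}\sum_{u\in\ZZ_t}\chi_u(t).$$
By construction,
\begin{equation}\label{Y}
Y_t\le M_t,\qquad\mbox{and}\qquad e^{-\lambda\sigma}Y_t\le W_r(f)\quad\mbox{for all }r\in[t,t+\sigma].
\end{equation}
Moreover $\EE_x[Y_t\,|\,\FF_t]=W_t(f_\sigma)$, where
$$f_\sigma(y):=\Pi_y\Big[e^{-A^\mu_\sigma}\inf_{0\le r\le\sigma}f(X_r)\Big].$$
The paths of $X$ and $A^\mu$ are right-continuous, so $f_\sigma\uparrow f$ pointwise as $\sigma\downarrow0$.

\begin{lemma}\label{L:key}
Let $x\in E_0$. For $1\le s<t$ there is a random variable $D_{s,t}\ge0$ such that
\begin{equation}\label{key}
Y_t\ge\langle f_\sigma,h\rangle M_s-R_s-D_{s,t}\quad\PP_x\mbox{-a.s.}
\end{equation}
and
\begin{equation}\label{D}
\EE_x[D_{s,t}]\le C\big(e^{-\lambda s/4}+e^{-\lambda_h(t-s)}\big),
\end{equation}
where $C<\infty$ depends only on $x$ and $f$.
\end{lemma}

\begin{proof}
Discard every $u\in\ZZ_t$ that has a large ancestor $v$ with $s<\zeta_v\le t$. Let $Y'$ be what remains of the sum $Y_t$.

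Suppose that $v$ splits at a time $\zeta_v\le t$. For $1\le i\le k_v$, let $M^{v,i}_t$ be the contribution to $M_t$ of the $i$th child of $v$ and its descendants. Let $\mathcal G_v$ be generated by the paths, life spans and offspring numbers of all particles other than the strict descendants of $v$. Given $\mathcal G_v$, the variables $M^{v,i}_t$ are independent, each with mean $e^{-\lambda\zeta_v}h(y_v)=B_v/k_v$. Hence
\begin{equation}\label{children}
\EE_x\Big[\sum_iM^{v,i}_t\,\Big|\,\mathcal G_v\Big]=B_v,\qquad
\EE_x\Big[\sum_{i\ne j}M^{v,i}_tM^{v,j}_t\,\Big|\,\mathcal G_v\Big]\le B_v^2 .
\end{equation}

{\it The discarded part.} Since $\chi_u(t)\le h(X_u(t))$,
$$Y_t-Y'\le\sum_{v\ \mathrm{large},\ s<\zeta_v\le t}\ \sum_iM^{v,i}_t .$$
On the event $\{\zeta_v>s\}$, the history $\FF_s$ is contained in $\mathcal G_v$. So \eqref{children} and \eqref{two} give
\begin{equation}\label{lost}
\EE_x[Y_t-Y'\,|\,\FF_s]\le R_s .
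\end{equation}

{\it The remaining part.} Write $Y'=\sum_{w\in\ZZ_s}Y'_w$, according to the ancestor alive at time $s$. The terms are independent given $\FF_s$, so
$$\EE_x\Big[\big(Y'-\EE_x[Y'\,|\,\FF_s]\big)^2\Big]\le\EE_x\Big[\sum_{w\in\ZZ_s}(Y'_w)^2\Big].$$
Expand each square as a sum over pairs of retained particles. The diagonal terms add up to at most $e^{-\lambda t}\|f\|_\infty M_t$. Two distinct retained particles with the same $w$ descend from different children of their last common ancestor $v$. This ancestor has $s<\zeta_v\le t$, and is therefore small. Thus
$$\sum_{w\in\ZZ_s}(Y'_w)^2\le e^{-\lambda t}\|f\|_\infty M_t+\sum_{v\ \mathrm{small},\ s<\zeta_v\le t}\ \sum_{i\ne j}M^{v,i}_tM^{v,j}_t .$$
By \eqref{children} and \eqref{two},
\begin{equation}\label{var}
\EE_x\Big[\big(Y'-\EE_x[Y'\,|\,\FF_s]\big)^2\Big]\le e^{-\lambda s/2}\big(\|f\|_\infty h(x)+\EE_x[\Lambda_0]\big).
\end{equation}

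{\it The conditional mean.} By \eqref{mean},
$$\EE_x[Y_t\,|\,\FF_s]-\langle f_\sigma,h\rangle M_s=W_s\big(T_{t-s}f_\sigma-\langle f_\sigma,h\rangle h\big).$$
By \eqref{L2}, \eqref{gap} and $\|f_\sigma\|_2\le1$, this has $L^1(\PP_x)$-norm at most $\kappa(x)e^{-\lambda_h(t-s)}$.

Now set
$$D_{s,t}:=\big|Y'-\EE_x[Y'\,|\,\FF_s]\big|+\big|\EE_x[Y_t\,|\,\FF_s]-\langle f_\sigma,h\rangle M_s\big| .$$
Then \eqref{key} follows from $Y_t\ge Y'$ and \eqref{lost}. The bound \eqref{D} follows from \eqref{var} and the estimate of the conditional mean.
\end{proof}

\section{$L\log L$ criterion}

\begin{proof}[Proof of Theorem \ref{T:1}]
Let $x\in E_0$. In \eqref{key}, bound $Y_t$ by $M_t$, keep $s$ fixed, and let $t\to\infty$ through the integers. This gives
$$M_\infty+\liminf_{t}D_{s,t}\ge\langle f_\sigma,h\rangle M_s-R_s .$$
By Fatou's lemma and \eqref{D},
$$\EE_x[M_\infty]\ge\langle f_\sigma,h\rangle h(x)-\EE_x[R_s]-Ce^{-\lambda s/4}.$$
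Take $f=h\wedge K$. Let $s\to\infty$, then $\sigma\downarrow0$, then $K\to\infty$. We obtain $\EE_x[M_\infty]\ge h(x)$ for $x\in E_0$. By Lemma \ref{L:finite}, and Lemma \ref{L:all} applied to $L_h=M_\infty$, this holds for every $x\in E$. Hence $\EE_x[M_\infty]=h(x)=\EE_x[M_t]$, and Scheff\'e's lemma gives convergence in $L^1(\PP_x)$.
\end{proof}

\section{Strong law of large numbers}

\subsection{SLLN for continuous functions}

\begin{lemma}\label{L:cont}
If $f$ is continuous and $0\le f\le h$, then $W_t(f)\to M_\infty\langle f,h\rangle$ $\PP_x$-a.s.\ for every $x\in E$.
\end{lemma}

\begin{proof}
Suppose first that $f$ is bounded and $x\in E_0$. Apply Lemma \ref{L:key} with $t=n\sigma$ and $s=n\sigma/2$, for $n\ge2/\sigma$. The bounds \eqref{D} are summable in $n$, so $D_{n\sigma/2,n\sigma}\to0$ a.s. By \eqref{R} and the supermartingale convergence theorem, $R_{n\sigma/2}\to0$ a.s. Hence, by \eqref{Y} and \eqref{key},
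$$L_f\ge e^{-\lambda\sigma}\liminf_{n\to\infty}Y_{n\sigma}\ge e^{-\lambda\sigma}\langle f_\sigma,h\rangle M_\infty\quad\PP_x\mbox{-a.s.}$$
Letting $\sigma\downarrow0$ along a sequence gives
\begin{equation}\label{lower}
L_f\ge\langle f,h\rangle M_\infty\quad\PP_x\mbox{-a.s.}
\end{equation}
By Theorem \ref{T:1}, it follows that $\EE_x[L_f]\ge\langle f,h\rangle h(x)$ for $x\in E_0$. So Lemma \ref{L:all} extends \eqref{lower} to every $x\in E$. Applying it to $f\wedge K$ and letting $K\to\infty$ removes the assumption that $f$ is bounded. Finally, \eqref{lower} applied to $h-f$ gives
$$\limsup_{t\to\infty}W_t(f)=M_\infty-L_{h-f}\le\big(1-\langle h-f,h\rangle\big)M_\infty=\langle f,h\rangle M_\infty. \qedhere$$
\end{proof}

\subsection{From continuous functions to general test functions}

\begin{proof}[Proof of Theorem \ref{T:3}]
The space $E_\partial$ is compact and metrizable. Choose a countable uniformly dense subset $\mathcal D$ of $\{\phi\in C(E_\partial):0\le\phi\le1\}$. Let $\Omega_0$ be the event that $M_t$ has a finite limit $M_\infty$ and that $W_t(\phi h)\to M_\infty\langle\phi h,h\rangle$ for all $\phi\in\mathcal D$. By Lemma \ref{L:cont}, $\PP_x(\Omega_0)=1$ for every $x\in E$.

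The measure $\phi\mapsto W_t(\phi h)$ on $E_\partial$ has total mass $M_t$. So, by uniform approximation and linearity, these measures converge weakly to $M_\infty h^2m$ on $\Omega_0$. By the portmanteau theorem, their integrals converge for every bounded Borel $\phi$ whose discontinuities form a null set for the limit. The limit does not charge $\partial$, and $h$ is positive and continuous. We may therefore take $\phi=f/h$ for any $f$ as in the theorem.
\end{proof}

\section{Weak law of large numbers}

\begin{proof}[Proof of Theorem \ref{T:2}]
Let $g$ be continuous with compact support. Then $|W_t(g)|\le\|g/h\|_\infty M_t$. By Theorems \ref{T:1} and \ref{T:3}, $W_t(g)$ is uniformly integrable and converges to $M_\infty\langle g,h\rangle$ in $L^1(\PP_x)$. For $f\in L^2(E,m)$, \eqref{L2} then gives
$$\limsup_{t\to\infty}\EE_x\big|W_t(f)-M_\infty\langle f,h\rangle\big|\le\big(\kappa(x)+h(x)\big)\|f-g\|_2 .$$
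Such functions $g$ are dense in $L^2(E,m)$, so the left side is zero.
\end{proof}

\end{document}
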